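\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem*{assumptionB}{Assumption B}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\cP{{\mathcal P}}
\def\cL{{\mathcal L}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cS{{\mathcal S}}
\def\cZ{{\mathcal Z}}
\def\act{{\mathsf a}}
\def\TV{{\mathrm{TV}}}
\def\FP{{\mathrm{FP}}}

\title[A short proof of closed-loop convergence]{A short proof of closed-loop convergence for mean field games with common noise}
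\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacker and Le Flem proved that, in the presence of common noise, every limit point of closed-loop approximate Nash equilibria of $n$-player games is a weak mean field equilibrium. We give a short proof of their theorem under its original hypotheses, which allow unbounded coefficients, dependent initial states, and strategies that observe a common signal. The proof follows one randomly chosen player. An $L^2$ estimate for fixed $n$ allows us to condition on the entire trajectory of the population, after which both consistency and optimality follow from an elementary stability estimate for a deterministic linear Fokker--Planck equation.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ players steer their states $\bm X^n=(X^{n,1},\dots,X^{n,n})$ according to
\begin{equation}\label{eq:game}
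dX^{n,k}_t=b\big(t,X^{n,k}_t,\mu^n_t,\alpha^k(t,\bm X^n,S)\big)\,dt+\sigma\,dW^k_t+\gamma\,dB_t,
\qquad \mu^n_t=\frac1n\sum_{j=1}^n\delta_{X^{n,j}_t}.
\end{equation}
The Brownian motion $W^k$ acts on player $k$ alone, through an invertible matrix $\sigma$, while $B$ acts on everyone. The controls are \emph{closed-loop}: each may depend on the past of all the states and of a public signal $S$. The reward of player $k$ is
\begin{equation}\label{eq:reward}
J^n_k(\alpha^1,\dots,\alpha^n)=\E\left[\int_0^Tf\big(t,X^{n,k}_t,\mu^n_t,\alpha^k(t,\bm X^n,S)\big)\,dt+g(X^{n,k}_T,\mu^n_T)\right].
\end{equation}

The theory of mean field games \cite{LasryLions,HMC} replaces this game, for large $n$, by a fixed point problem. A single player responds optimally to a random flow of measures $\mu$, and $\mu_t$ is required to be the conditional law of the resulting state. When the conditioning is on the past of $(\mu,B)$, and $\mu$ need not be a function of $B$, one speaks of a \emph{weak} mean field equilibrium (MFE); see \cite{CDL,Lacker,LL}.

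\subsection{The convergence problem}
To justify the replacement, one must show that limit points of $\mu^n$ along approximate Nash equilibria are mean field equilibria. For open-loop controls this was done by compactness in \cite{LackerOpen,Fischer}. With closed-loop controls there is an additional difficulty. The other players see the state of a deviating player and may all react to it, so one deviation can move $\mu^n$ by a macroscopic amount. A smooth solution of the master equation controls this effect \cite{CDLL}, but it is available essentially only when the equilibrium is unique.

Lacker \cite{Lacker} removed the need for uniqueness, for bounded coefficients and $\gamma=0$. He represented the deviation of player $k$ by a Girsanov density $\zeta^{n,k}$ and averaged over $k$, exploiting the orthogonality of the noises $W^k$. Lacker and Le Flem \cite{LL} simplified this argument and extended it to common noise and unbounded coefficients. They take limits of the empirical measure of the triples formed by the state, the density $\zeta^{n,k}$ and the relaxed control. The limit solves a degenerate stochastic PDE in dimension $d+1$. From it they derive a second stochastic PDE in dimension $d$, which they identify by the superposition principle of \cite{LSZ}.

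Djete \cite{Djete} adapted the method of \cite{Lacker} to interaction through the controls, with bounded data and invertible $\gamma$, using parabolic regularity estimates. His recent paper \cite{Djete26} treats graphon and moderate interactions, again with bounded data. These results go beyond \cite{LL} in other directions but do not contain it.

\subsection{Summary of main results}
We give a new proof of the convergence theorem of \cite{LL}, stated below as Theorem \ref{th:main}. It differs from the original in three ways.

First, we average over the deviating player \emph{before} sending $n\to\infty$, and we do so against an arbitrary bounded functional of the whole game (Lemma \ref{le:average}). The densities $\zeta^{n,k}$ disappear at this point, so there is no augmented particle system. Since the functional may depend on the future, we can condition on the whole path of $(\mu,B)$ in the limit. No stochastic PDE, limit theorem for stochastic integrals, or superposition principle is needed.

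Second, a player deviates only while her state and the population remain in a bounded set, and otherwise keeps her equilibrium control. The densities are then bounded in every $L^q$, $q<\infty$, even when the coefficients are unbounded.

Third, one deterministic estimate (Lemma \ref{le:FP}) identifies the limiting dynamics, removes the truncation just described, and deals with the discontinuity of controls. No density theorem for continuous controls and no separate stability theorem for SDEs is needed.

Several ideas are borrowed. The change of measure and the use of orthogonality come from \cite{Lacker}. The product computed in Lemma \ref{le:average} is a prelimit version of the test function $(x,y)\mapsto y\varphi(x)$ of \cite{LL}. That individual noise makes the average player negligible is an older theme in discrete-time games \cite{FLP}; see also \cite{SW}. Lemma \ref{le:FP} is a simple case of the kind of estimate proved in \cite{BRS}, and we prove it by the duality and energy argument used for uniqueness in \cite{BDR,BDRS}. The substitution $X\mapsto X-\gamma B$ is standard and appears in \cite{LL,Djete}, and recording the action at a random time is the occupation measure method, as in \cite{KS98}. The equilibrium control is constructed as in \cite{Lacker,LL}, by a projection in the manner of Gy\"ongy \cite{Gyongy} followed by a selection in the manner of Filippov \cite{Filippov}. No result from the mean field game literature is used in the proof. Apart from textbook stochastic calculus and measure theory, we need only Veretennikov's theorem, which supplies the strong solutions required in the definition of an MFE.

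\subsection{Outline of the paper}
Section \ref{se:main} gives the setting, the theorem, and a sketch of the argument. Section \ref{se:estimates} proves three estimates, and Section \ref{se:proof} deduces the theorem from them. Appendix \ref{ap:SDE} derives the well-posedness of the state equations from classical results.

\section{Main results}\label{se:main}

The assumptions and definitions in this section are those of \cite[Section 2]{LL}.

\subsection{Notation}
We write $\cL(\cdot)$ for a law, $\langle m,\varphi\rangle=\int\varphi\,dm$, and $\|m-m'\|_\TV=\sup_{|\varphi|\le1}\langle m-m',\varphi\rangle$. For $p>0$, $\cP^p(E)$ is the Wasserstein space of probability measures on $E$ with finite $p$-th moment. The space $\cP^0(E)=\cP(E)$ of all probability measures carries the weak topology. Path spaces carry the uniform metric, and $\cC=C([0,T];\R^d)$ has norm $\|\cdot\|$. The space of \emph{environments} is
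\[
\cE=C([0,T];\cP^p(\R^d)\times\R^d),
\]
with generic element $e=(m,w)$. The path $e$ stopped at time $t$ is $e_{\cdot\wedge t}$. A Borel function of a time $t$ and some paths is \emph{progressive} if stopping the paths at $t$ does not change its value. A Borel function $\alpha$ on $\cZ=[0,T]\times\R^d\times\cE$ is \emph{semi-Markov} if $\alpha(t,x,e)=\alpha(t,x,e_{\cdot\wedge t})$ everywhere.

\subsection{Main assumptions}
The data are a horizon $T>0$, matrices $\sigma,\gamma\in\R^{d\times d}$ with $\sigma$ invertible, exponents $p,p'$, an initial law $\lambda$, an action space $A$, and functions
\[
(b,f):[0,T]\times\R^d\times\cP^p(\R^d)\times A\to\R^d\times\R,\qquad g:\R^d\times\cP^p(\R^d)\to\R.
\]

\begin{assumptionA}\
\begin{enumerate}
\item[(A.1)] The metric space $A$ is compact.
\item[(A.2)] Each of $b,f,g$ is Borel in $t$ and, for fixed $t$, jointly continuous in its other arguments.
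\item[(A.3)] Either $p=p'=0$ and $b,f,g$ are bounded, or else $p>0$, $p'>p\vee2$, $\lambda\in\cP^{p'}(\R^d)$, and for some constants $c_1,c_2$,
\begin{align*}
|b(t,x,m,a)|&\le c_1\big(1+|x|+\langle m,|\cdot|^p\rangle^{1/(1\vee p)}\big),\\
|f(t,x,m,a)|+|g(x,m)|&\le c_2\big(1+|x|^p+\langle m,|\cdot|^p\rangle\big).
\end{align*}
\item[(A.4)] All of the sets $K(t,x,m)=\{(b(t,x,m,a),\ell):a\in A,\ \ell\le f(t,x,m,a)\}$ are convex.
\end{enumerate}
\end{assumptionA}

To treat the two cases of (A.3) together, put
\[
h(x,m)=1+|x|+\langle m,|\cdot|^p\rangle^{1/p}\ \text{ and }\ r=p'\quad\text{if }p>0,
\qquad h\equiv1\ \text{ and }\ r=3\quad\text{if }p=0.
\]
Then $h$ is continuous, and for some constant $c$,
\begin{equation}\label{eq:growth}
|b|\le c\,h,\qquad |f|+|g|\le c\,h^p,\qquad r>p\vee2.
\end{equation}

\subsection{The $n$-player games}
For each $n$ we have a filtered probability space, with measure $\PP^n$, carrying independent $d$-dimensional Brownian motions $B,W^1,\dots,W^n$ and initial states $\bm X^n_0$ measurable at time zero. A \emph{signal process} is a continuous adapted process $S$ with values in a Polish space $\cS$, independent of $(\bm X_0^n,W^1,\dots,W^n)$, whose filtration contains that of $B$. It may vary with $n$. The set $\cA_n(S)$ of \emph{$S$-closed-loop controls} consists of the progressive maps $[0,T]\times\cC^n\times C([0,T];\cS)\to A$.

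For $\alpha^1,\dots,\alpha^n\in\cA_n(S)$, the system \eqref{eq:game} is solved in the weak sense. That is, $\bm X^n$ is a continuous adapted process on an extension of the filtered space on which $(B,W^1,\dots,W^n)$ is still a Brownian motion, and conditionally on $S$ the process $(W^1,\dots,W^n)$ is a Brownian motion in the filtration of $(\bm X^n,S)$. The last requirement says that
\begin{equation}\label{eq:G}
(W^1,\dots,W^n)\text{ is a Brownian motion in the filtration }\cG^n_t=\sigma(S,\bm X^n_{\cdot\wedge t}).
\end{equation}
The law of $(\bm X^n,S)$ is then uniquely determined (see Appendix \ref{ap:SDE}), and hence so are the rewards \eqref{eq:reward}. A profile $\bm\alpha=(\alpha^1,\dots,\alpha^n)$ is an \emph{$S$-closed-loop $\epsilon$-Nash equilibrium} if
\[
J^n_k(\beta,\bm\alpha^{-k})\le J^n_k(\bm\alpha)+\epsilon\qquad\text{for all }k\le n\text{ and }\beta\in\cA_n(S),
\]
where $(\beta,\bm\alpha^{-k})$ is $\bm\alpha$ with its $k$-th entry replaced by $\beta$.

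\begin{assumptionB}
We have $\sup_n\frac1n\sum_{k=1}^n\E|X_0^{n,k}|^{p'}<\infty$, and $\mu^n_0\to\lambda$ in probability in $\cP^p(\R^d)$.
\end{assumptionB}

\subsection{Mean field equilibrium}

\begin{definition}\label{def:MFE}
A \emph{weak MFE} consists of a filtered probability space $(\Omega,\cF,\FF,\PP)$, continuous adapted processes $W,B,\mu,X^*$, and a semi-Markov function $\alpha^*:\cZ\to A$, subject to the following conditions.
\begin{enumerate}[(1)]
\item $W$ and $B$ are independent $\FF$-Brownian motions, $\mu$ takes values in $\cP^p(\R^d)$, and $X_0^*\sim\lambda$. The three variables $X^*_0$, $W$ and $(\mu,B)$ are independent.
\item $X^*=X^{\alpha^*}$, where for semi-Markov $\alpha:\cZ\to A$ we denote by $X^\alpha$ the unique strong solution of
\begin{equation}\label{eq:MFSDE}
dX_t=b\big(t,X_t,\mu_t,\alpha(t,X_t,\mu,B)\big)\,dt+\sigma\,dW_t+\gamma\,dB_t,\qquad X_0=X^*_0.
\end{equation}
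\item (Consistency.) For each $t$, $\mu_t=\cL(X^*_t\,|\,\mu_{\cdot\wedge t},B_{\cdot\wedge t})$ a.s.
\item (Optimality.) Among semi-Markov controls, $\alpha^*$ maximizes
\[
J(\alpha)=\E\left[\int_0^Tf\big(t,X^\alpha_t,\mu_t,\alpha(t,X^\alpha_t,\mu,B)\big)\,dt+g(X^\alpha_T,\mu_T)\right].
\]
\end{enumerate}
\end{definition}

\subsection{The convergence theorem}

\begin{theorem}[Lacker and Le Flem \cite{LL}]\label{th:main}
Let Assumptions A and B hold, and let $0\le\epsilon_n\to0$. For each $n$, let $\bm\alpha^n=(\alpha^{n,1},\dots,\alpha^{n,n})$ be an $S$-closed-loop $\epsilon_n$-Nash equilibrium for some signal process $S$, with empirical measure flow $\mu^n$. Then the laws of $(\mu^n,B)$ form a precompact subset of $\cP(\cE)$, and each limit point is the law of the pair $(\mu,B)$ in some weak MFE.
\end{theorem}

\subsection{Ideas of the proof of the main result}
Choose a player uniformly at random, let her alone deviate, and let $Y$ be her state minus $\gamma B$. We would like to treat the environment $\eta^n=(\mu^n,B)$ as a fixed parameter in the equation for $Y$. For finite $n$ this is not legitimate, since the future of $\mu^n$ depends on her noise, possibly strongly. However, Lemma \ref{le:average} shows that the martingale term in It\^o's formula for $\varphi(Y_t)$ has correlation $O(n^{-1/2})$ with \emph{every} bounded random variable that does not involve her label. In the limit, therefore, the laws of $Y_t$ given the whole environment solve an ordinary Fokker--Planck equation.

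We use this fact twice. If the chosen player does not actually deviate, these conditional laws are translates of $\mu_t$, and the drift in the equation yields $\alpha^*$. To test $\alpha^*$ against a competitor $\beta$, we have her imitate $\beta$ near a large compact set on which $\beta$ is continuous. We know little about what she does elsewhere. This does no harm, because Lemma \ref{le:FP} measures the difference of two drifts under only \emph{one} of the two solutions, and we may take that solution to be the one controlled by $\beta$.

\section{Estimates}\label{se:estimates}

The letter $C$ denotes finite constants that may change between occurrences. We begin with the usual moment bound.

\begin{lemma}\label{le:moment}
There is a constant $C$ such that, for all $k\le n$ and all controls in \eqref{eq:game},
\[
\E\sup_{t\le T}h(X^{n,k}_t,\mu^n_t)^r\le C\Big(1+\E|X^{n,k}_0|^{p'}+\frac1n\sum_{j=1}^n\E|X^{n,j}_0|^{p'}\Big).
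\]
\end{lemma}

\begin{proof}
We may assume $p>0$, so that $r=p'$. Let $u^k_t=\sup_{s\le t}|X^{n,k}_s|^r$ and $\bar u_t=\frac1n\sum_ju^j_t$. Jensen's inequality gives $h(X^{n,k}_t,\mu^n_t)^r\le C(1+u^k_t+\bar u_t)$, and so by \eqref{eq:growth},
\[
u^k_t\le C\Big(1+|X^{n,k}_0|^r+\|W^k\|^r+\|B\|^r+\int_0^t(u^k_s+\bar u_s)\,ds\Big).
\]
Apply Gronwall's inequality pathwise, first to $\bar u$ and then to $u^k$, and take expectations.
\end{proof}

The next lemma is what neutralizes the reaction of the other players. Its useful feature is that $G$ is arbitrary.

\begin{lemma}\label{le:average}
Let $(W^1,\dots,W^n)$ be an $nd$-dimensional Brownian motion in a filtration $(\cG_t)$ under $\PP$. For each $k$, let $\theta^k,\kappa^k$ be progressively measurable $\R^d$-valued processes and $N^k_0$ a $\cG_0$-measurable real variable, all bounded by a constant $R$. Define
\[
\zeta^k_t=\exp\Big(\int_0^t\theta^k_s\cdot dW^k_s-\frac12\int_0^t|\theta^k_s|^2ds\Big),\qquad
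N^k_t=N^k_0+\int_0^t\kappa^k_s\cdot(dW^k_s-\theta^k_s\,ds),
\]
and $d\QQ^k=\zeta^k_T\,d\PP$. There is $C=C(R,T)$ such that, for every random variable $G$ with $|G|\le1$,
\[
\bigg|\frac1n\sum_{k=1}^n\E^{\QQ^k}[GN^k_T]-\frac1n\sum_{k=1}^n\E^{\PP}[GN^k_0]\bigg|\le\frac C{\sqrt n}.
\]
\end{lemma}

\begin{proof}
By the product rule,
\[
I^k:=\zeta^k_TN^k_T-N^k_0=\int_0^T\zeta^k_t\,(\kappa^k_t+N^k_t\theta^k_t)\cdot dW^k_t.
\]
The fourth moments of $\zeta^k_t$ and $N^k_t$ under $\PP$ are bounded in terms of $R$ and $T$, so $\E^\PP|I^k|^2\le C^2$. The $I^k$ are orthogonal in $L^2(\PP)$, being integrals against different $W^k$. The left-hand side equals $|\E^\PP[G\frac1n\sum_kI^k]|$, which is therefore at most $C/\sqrt n$.
\end{proof}

The last estimate is deterministic. Write $L\varphi=\frac12\mathrm{tr}(\sigma\sigma^\top\nabla^2\varphi)$. For $\rho\in C([0,T];\cP(\R^d))$, write $L^2(\rho)$ for the $L^2$ space of the measure $\rho_t(dy)\,dt$. Given a Borel function $v:[0,T]\times\R^d\to\R^d$, we say that \emph{$\rho$ solves $\FP(v)$} if $v\in L^2(\rho)$ and
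\begin{equation}\label{eq:FP}
\langle\rho_t,\varphi\rangle=\langle\lambda,\varphi\rangle+\int_0^t\big\langle\rho_s,\,v(s,\cdot)\cdot\nabla\varphi+L\varphi\big\rangle\,ds,
\qquad t\in[0,T],\ \varphi\in C_c^\infty(\R^d).
\end{equation}
It is enough to check \eqref{eq:FP} for rational $t$ and for $\varphi$ in a countable set that is dense for the $C^2$ norm. Thus, when $\rho$ and $v$ are random, the exceptional null set may be allowed to depend on $(t,\varphi)$.

\begin{lemma}\label{le:FP}
Suppose $\rho$ solves $\FP(v)$, $\rho'$ solves $\FP(v')$, and $v'\in L^2(\rho)$. Then
\[
\sup_{t\le T}\|\rho_t-\rho'_t\|_\TV\le3\,\|\sigma^{-1}(v-v')\|_{L^2(\rho)}.
\]
In particular, $\FP(v)$ has at most one solution.
\end{lemma}

\begin{proof}
Fix $t$, a function $\psi\in C_c^\infty(\R^d)$ with $|\psi|\le1$, and a smooth compactly supported vector field $\hat v$ on $[0,T]\times\R^d$. The backward Kolmogorov equation
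\[
\partial_su+\hat v\cdot\nabla u+Lu=0\ \text{ on }[0,t]\times\R^d,\qquad u_t=\psi,
\]
has a smooth solution with bounded derivatives and $|u|\le1$. By a spatial cutoff and the product rule in time, \eqref{eq:FP} extends to time-dependent test functions of this kind. Testing with $u$ and with $u^2$ gives
\begin{align*}
\langle\rho_t,\psi\rangle-\langle\lambda,u_0\rangle&=\int_0^t\big\langle\rho_s,(v-\hat v)\cdot\nabla u\big\rangle\,ds,\\
\langle\rho_t,\psi^2\rangle-\langle\lambda,u_0^2\rangle&=\int_0^t\big\langle\rho_s,2u\,(v-\hat v)\cdot\nabla u\big\rangle\,ds+I^2,
\qquad I^2:=\int_0^t\big\langle\rho_s,|\sigma^\top\nabla u|^2\big\rangle\,ds.
\end{align*}
Let $\delta=\|\sigma^{-1}(v-\hat v)\|_{L^2(\rho)}$. By Cauchy--Schwarz, the second identity gives $I^2\le1+2\delta I$, so $I\le1+2\delta$. The first then gives
\[
|\langle\rho_t,\psi\rangle-\langle\lambda,u_0\rangle|\le\min\{2,\delta(1+2\delta)\}\le3\delta.
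\]
The same argument applies to $(\rho',v')$ with the same $u$. Hence
\[
|\langle\rho_t-\rho'_t,\psi\rangle|\le3\|\sigma^{-1}(v-\hat v)\|_{L^2(\rho)}+3\|\sigma^{-1}(v'-\hat v)\|_{L^2(\rho')}.
\]
Let $\hat v\to v'$ in $L^2(\rho+\rho')$, and take the supremum over $\psi$.
\end{proof}

\section{Proof of the main limit theorem}\label{se:proof}

From now on the hypotheses of Theorem \ref{th:main} are in force, $\bm X^n$ is the equilibrium state process under $\PP^n$, and $\eta^n=(\mu^n,B)$.

We use coordinates that move with the common noise. For $z=(t,y,(m,w))\in\cZ$, set $x=y+\gamma w_t$ and abbreviate
\[
b(z,a)=b(t,x,m_t,a),\quad f(z,a)=f(t,x,m_t,a),\quad g(z)=g(x,m_t),\quad h(z)=h(x,m_t).
\]
This substitution is a bijection of the set of semi-Markov functions, so we also regard a semi-Markov control $\alpha$ as a function of $z=(t,y,e)$. We write $b^\alpha(z)=b(z,\alpha(z))$ and $f^\alpha(z)=f(z,\alpha(z))$. In the $n$-player game, put
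\[
Y^{n,k}=X^{n,k}-\gamma B,\qquad Z^{n,k}_t=(t,Y^{n,k}_t,\eta^n_{\cdot\wedge t}).
\]

\subsection{Bounded deviations and the tagged player}
Consider a family of controls $\beta^{n,k}\in\cA_n(S)$, $1\le k\le n$. Write $\beta^{n,k}_t=\beta^{n,k}(t,\bm X^n,S)$, and similarly $\alpha^{n,k}_t$. We call the family a \emph{bounded deviation} if the processes
\[
\theta^{n,k}_t=\sigma^{-1}\big(b(Z^{n,k}_t,\beta^{n,k}_t)-b(Z^{n,k}_t,\alpha^{n,k}_t)\big)
\]
are a.s.\ bounded by one constant. An example is the \emph{trivial deviation} $\beta^{n,k}=\alpha^{n,k}$.

Given a bounded deviation, define $\QQ^{n,k}$ from $\PP^n$ and $\theta^{n,k}$ as in Lemma \ref{le:average}, using the filtration \eqref{eq:G}. We have
\begin{equation}\label{eq:Y}
dY^{n,k}_t=b(Z^{n,k}_t,\beta^{n,k}_t)\,dt+\sigma\,(dW^k_t-\theta^{n,k}_t\,dt).
\end{equation}
The measures $\QQ^{n,k}$ and $\PP^n$ agree on $\cG^n_0=\sigma(S,\bm X^n_0)$. By Girsanov's theorem, \eqref{eq:G} holds under $\QQ^{n,k}$ with $W^k-\int_0^\cdot\theta^{n,k}_tdt$ in place of $W^k$. By the uniqueness in law recalled in Appendix \ref{ap:SDE}, the law of $(\bm X^n,S)$ under $\QQ^{n,k}$ is thus the one produced by the profile $(\beta^{n,k},\bm\alpha^{n,-k})$.

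Now choose the deviating player and a time uniformly at random. We record the environment, her path, the chosen time, and her action at that time. The law of this record is
\[
\Pi^n=\frac1{nT}\sum_{k=1}^n\int_0^T\QQ^{n,k}\circ\big(\eta^n,Y^{n,k},t,\beta^{n,k}_t\big)^{-1}\,dt\ \in\ \cP(\cE\times\cC\times[0,T]\times A).
\]
Denote the coordinates on this space by $(\eta,Y,U,\act)$, with $\eta=(\mu,B)$, and set
\[
Z_t=(t,Y_t,\eta_{\cdot\wedge t}),\qquad H=\sup_{t\le T}h(Z_t),\qquad V(\Pi)=\E^\Pi\big[Tf(Z_U,\act)+g(Z_T)\big].
\]
Both $Z_U$ and $H$ are continuous functions of the coordinates. By construction, and by Lemma \ref{le:moment} and Assumption B,
\begin{equation}\label{eq:basic}
V(\Pi^n)=\frac1n\sum_{k=1}^nJ^n_k(\beta^{n,k},\bm\alpha^{n,-k}),\qquad\E^{\Pi^n}[H^r]\le C_0,
\end{equation}
where $C_0$ depends neither on $n$ nor on the deviation.

\subsection{Tightness}

\begin{lemma}\label{le:tight}
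The laws $\PP^n\circ(\eta^n)^{-1}$ are tight. For every bounded deviation, $(\Pi^n)$ is tight and
\begin{equation}\label{eq:sameenv}
\big\|\Pi^n\circ\eta^{-1}-\PP^n\circ(\eta^n)^{-1}\big\|_\TV\to0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Y}, the path $Y$ is distributed under $\Pi^n$ as a sum of three terms: an initial value with law $\E\mu^n_0\to\lambda$, a Brownian motion multiplied by $\sigma$, and a path starting at $0$ with Lipschitz constant at most $cH$. Each term is tight, the last by \eqref{eq:basic} and the Arzel\`a--Ascoli theorem. So the $Y$-marginals of $\Pi^n$ are tight.

Applied to the trivial deviation, this shows that the mean measures of $\bm\mu^n=\frac1n\sum_k\delta_{X^{n,k}}\in\cP(\cC)$ are tight. Given $\delta>0$, choose compact sets $\Gamma_j\subset\cC$ with $\sup_n\E\bm\mu^n(\Gamma_j^c)\le\delta4^{-j}$. By Markov's inequality, with $\PP^n$-probability at least $1-2\delta$,
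\[
\bm\mu^n(\Gamma_j^c)\le2^{-j}\ \text{ for all }j\ge1,\qquad\text{and, if $p>0$,}\quad\langle\bm\mu^n,\|\cdot\|^r\rangle\le C_0/\delta.
\]
Since $r>p$, these conditions define a compact subset of $\cP^p(\cC)$. The map from $\cP^p(\cC)$ to $C([0,T];\cP^p(\R^d))$ that takes time marginals is continuous. Hence $(\mu^n)$ is tight, and so is $(\eta^n)$.

Finally, \eqref{eq:sameenv} is Lemma \ref{le:average} with $N^k\equiv1$ and $G$ a function of $\eta^n$. As $[0,T]\times A$ is compact, all marginals of $(\Pi^n)$ are tight.
\end{proof}

For the rest of the section, $n$ runs along a subsequence on which $\PP^n\circ(\eta^n)^{-1}$ converges to some $M\in\cP(\cE)$. A \emph{limit} of a bounded deviation means a weak limit of $\Pi^n$ along a further subsequence.

\subsection{Identification of limiting dynamics}

\begin{proposition}\label{pr:limit}
Let $\Pi$ be a limit of a bounded deviation.
\begin{enumerate}[(i)]
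\item Under $\Pi$, we have $\eta\sim M$, the time $U$ is uniform and independent of $(\eta,Y)$, and $\E^\Pi[H^r]\le C_0$. Moreover, $V(\Pi^n)\to V(\Pi)$ along the subsequence defining $\Pi$.
\item Let $(\rho^e_t)_{t\le T}$ be the time marginals of $\Pi(Y\in\cdot\,|\,\eta=e)$, and let $v:\cZ\to\R^d$ be any Borel function with
\[
v(U,Y_U,\eta)=\E^\Pi[b(Z_U,\act)\,|\,U,Y_U,\eta]\quad\text{a.s.}
\]
Then $\rho^e$ solves $\FP(v(\cdot,\cdot,e))$ for $M$-a.e.\ $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first sentence of (i) follows from \eqref{eq:sameenv}, the definition of $\Pi^n$, and Fatou's lemma. Next, we claim that
\begin{equation}\label{eq:stable}
\E^{\Pi^n}[\Psi]\to\E^\Pi[\Psi]
\end{equation}
whenever $\Psi$ is Borel, is continuous in $(\eta,Y,\act)$ for each fixed value of $U$, and satisfies $|\Psi|\le CH^{p\vee1}$. By uniform integrability we may assume that $\Psi$ is bounded. Take a compact set $\Gamma$ that contains $(\eta,Y,\act)$ with probability at least $1-\delta$ under $\Pi$ and every $\Pi^n$. View $\Psi$ as a Borel map from $[0,T]$ to $C(\Gamma)$. By Lusin's theorem, this map is continuous on a closed set $I\subset[0,T]$ of measure at least $(1-\delta)T$. By Tietze's theorem, $\Psi$ agrees on $\{U\in I,\ (\eta,Y,\act)\in\Gamma\}$ with a continuous function having the same bound. This event has probability at least $1-2\delta$ under all the measures, which proves \eqref{eq:stable}. In particular, $V(\Pi^n)\to V(\Pi)$.

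For (ii), fix $t$, $\varphi\in C_c^\infty(\R^d)$, and a continuous $G:\cE\to[-1,1]$. Apply Lemma \ref{le:average} to the variable $G(\eta^n)$, with $N^k_0=\varphi(X^{n,k}_0)$ and $\kappa^k_s=1_{\{s\le t\}}\sigma^\top\nabla\varphi(Y^{n,k}_s)$. By It\^o's formula and \eqref{eq:Y},
\[
N^k_T=\varphi(Y^{n,k}_t)-\int_0^t\Big(b(Z^{n,k}_s,\beta^{n,k}_s)\cdot\nabla\varphi(Y^{n,k}_s)+L\varphi(Y^{n,k}_s)\Big)\,ds,
\]
so the lemma reads
\begin{multline*}
\E^{\Pi^n}\Big[G(\eta)\Big(\varphi(Y_t)-T1_{\{U\le t\}}\big(b(Z_U,\act)\cdot\nabla\varphi(Y_U)+L\varphi(Y_U)\big)\Big)\Big]\\
=\E^{\PP^n}\big[G(\eta^n)\langle\mu^n_0,\varphi\rangle\big]+O(n^{-1/2}).
\end{multline*}
The right-hand side tends to $\langle M,G\rangle\langle\lambda,\varphi\rangle$ by Assumption B. By \eqref{eq:stable}, the left-hand side tends to the same expectation under $\Pi$, in which we may replace $b(Z_U,\act)$ by $v(U,Y_U,\eta)$. By (i),
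\begin{equation}\label{eq:disint}
\Pi\circ(U,Y_U,\eta)^{-1}=T^{-1}\rho^e_s(dy)\,ds\,M(de).
\end{equation}
Since $G$ is arbitrary, \eqref{eq:FP} holds for $\rho^e$ and $v(\cdot,\cdot,e)$, for $M$-a.e.\ $e$. Lastly, $\E^\Pi|v(U,Y_U,\eta)|^2\le c^2\E^\Pi[H^2]<\infty$, so $v(\cdot,\cdot,e)\in L^2(\rho^e)$ for $M$-a.e.\ $e$.
\end{proof}

We now set up the candidate equilibrium. Let $(\Omega,\cF,\PP)$ carry independent variables $\eta=(\mu,B)\sim M$, $\xi\sim\lambda$ and a Brownian motion $W$, and let $\FF$ be the completed filtration they generate. In each game, $B_t-B_s$ is independent of $\eta^n_{\cdot\wedge s}$ for $s<t$, and independence is preserved by weak limits. Thus $(W,B)$ is an $\FF$-Brownian motion, and condition (1) of Definition \ref{def:MFE} holds with $X^*_0=\xi$.

For a semi-Markov control $\alpha$, Lemma \ref{le:strong} provides the unique strong solution $X^\alpha=Y^\alpha+\gamma B$ of \eqref{eq:MFSDE}. Put
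\[
Z^\alpha_t=(t,Y^\alpha_t,\eta_{\cdot\wedge t}),\qquad\rho^{\alpha,e}_t=\cL(Y^\alpha_t\,|\,\eta=e),
\]
so that $J(\alpha)=\E[\int_0^Tf^\alpha(Z^\alpha_t)\,dt+g(Z^\alpha_T)]$. When $p>0$, both $\xi$ and $\sup_t\langle\mu_t,|\cdot|^p\rangle^{1/p}$ lie in $L^r$, the latter by Proposition \ref{pr:limit}(i). Gronwall's inequality therefore gives
\begin{equation}\label{eq:MFmoment}
\E\sup_{t\le T}h(Z^\alpha_t)^r<\infty,
\end{equation}
which is trivial when $p=0$. Since $(\xi,W)$ is independent of $\eta$, It\^o's formula shows that $\rho^{\alpha,e}$ solves $\FP(b^\alpha(\cdot,\cdot,e))$ for $M$-a.e.\ $e$.

\begin{proposition}\label{pr:consistent}
Let $\Pi_*$ be a limit of the trivial deviation. There is a semi-Markov control $\alpha^*$ such that $\cL(X^{\alpha^*}_t\,|\,\eta)=\mu_t$ a.s.\ for each $t$, and $V(\Pi_*)\le J(\alpha^*)$.
\end{proposition}

\begin{proof}
Expectations in this proof are under $\Pi_*$, and $\rho^e$ and $v$ are as in Proposition \ref{pr:limit}.

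\smallskip\noindent\textbf{Step 1.} For the trivial deviation, $\QQ^{n,k}=\PP^n$ for every $k$. So, for bounded continuous $G$ and $\varphi$, the function
\[
G(\eta)\big(\varphi(Y_t)-\langle\mu_t,\varphi(\cdot-\gamma B_t)\rangle\big)
\]
has mean zero under each $\Pi^n$, and hence under $\Pi_*$. For $M$-a.e.\ $e=(m,w)$ and all $t$, it follows that $\rho^e_t$ is the translate of $m_t$ by $-\gamma w_t$. We adopt this formula for every $e$. In particular, $\rho^e_t$ depends only on $e_t$.

\smallskip\noindent\textbf{Step 2.} Let $q(z,da)$ be a regular conditional law of $\act$ given $Z_U=z$, and put $(\bar b,\bar f)(z)=\int_A(b,f)(z,a)\,q(z,da)$. The sets in (A.4) are convex, and they are closed by (A.1) and (A.2). So $(\bar b,\bar f)(z)$ lies in the one corresponding to $z$, and the Borel set
\[
\{(z,a)\in\cZ\times A:\ b(z,a)=\bar b(z),\ f(z,a)\ge\bar f(z)\}
\]
has a nonempty compact section over every $z$. A Borel set with this property contains the graph of a Borel function \cite[Theorem 18.18]{Kechris}. Compose that function with the map $(t,y,e)\mapsto(t,y,e_{\cdot\wedge t})$, which fixes $Z_U$. The result is a semi-Markov control $\alpha^*$ with
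\begin{equation}\label{eq:select}
b^{\alpha^*}(Z_U)=\E[b(Z_U,\act)\,|\,Z_U],\qquad f^{\alpha^*}(Z_U)\ge\E[f(Z_U,\act)\,|\,Z_U].
\end{equation}

\smallskip\noindent\textbf{Step 3.} The drift $v$ may depend on the future of the environment, but we claim that it can be replaced by $b^{\alpha^*}$ in the equation for $\rho^e$. Fix $\varphi\in C_c^\infty(\R^d)$, and let
\[
F(t,e)=\langle\rho^e_t,\,v(t,\cdot,e)\cdot\nabla\varphi\rangle,\qquad F^*(t,e)=\langle\rho^e_t,\,b^{\alpha^*}(t,\cdot,e)\cdot\nabla\varphi\rangle.
\]
By \eqref{eq:disint}, \eqref{eq:select} and the tower property,
\[
\E[F(U,\eta)\,|\,U,\eta_{\cdot\wedge U}]=\E[b(Z_U,\act)\cdot\nabla\varphi(Y_U)\,|\,U,\eta_{\cdot\wedge U}]=\E[F^*(U,\eta)\,|\,U,\eta_{\cdot\wedge U}].
\]
By Step 1, $F^*$ is a function of $(t,e_{\cdot\wedge t})$. So is $F$, up to a $dt\otimes M$-null set, because by \eqref{eq:FP} it agrees almost everywhere with the left derivative of $t\mapsto\langle\rho^e_t,\varphi\rangle$ minus $\langle\rho^e_t,L\varphi\rangle$. The outer two conditionings can therefore be dropped, and $F=F^*$ almost everywhere.

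Since also $|b^{\alpha^*}(Z_U)|\le cH\in L^2$, we conclude that $\rho^e$ solves $\FP(b^{\alpha^*}(\cdot,\cdot,e))$ for $M$-a.e.\ $e$. Lemma \ref{le:FP} gives $\rho^e=\rho^{\alpha^*,e}$. Together with Step 1, this proves the first assertion. Together with \eqref{eq:select}, it gives
\[
V(\Pi_*)\le\E\big[Tf^{\alpha^*}(Z_U)+g(Z_T)\big]=J(\alpha^*).\qedhere
\]
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{pr:deviate}
Let $\beta$ be a semi-Markov control and $\varepsilon>0$. There is a bounded deviation, all of whose limits $\Pi$ satisfy $|V(\Pi)-J(\beta)|\le\varepsilon$.
\end{proposition}

\begin{proof}
Let $\delta\in(0,1)$, and put $\tau=\delta^{1/2-1/r}\ge\delta$. The constants $C$ below come from the data, \eqref{eq:basic} and \eqref{eq:MFmoment}, and so do not depend on $\delta$.

\smallskip\noindent\textbf{Step 1.} We construct the deviation. By Lusin's theorem, there is a compact set $D\subset\cZ$ such that $\beta|_D$ is continuous and
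\begin{equation}\label{eq:lusin}
\frac1T\int_0^T\PP(Z^\beta_t\notin D)\,dt\le\delta.
\end{equation}
Fix $R>\max_Dh$ and a dense sequence $(z_j)$ in $D$. For $z\in\cZ$, let $\pi_n(z)$ be the point nearest to $z$ among $z_1,\dots,z_n$, with ties broken by the smallest index. The maps $\pi_n$ are Borel. If $z^n\to z\in D$, then
\[
\mathrm{dist}(\pi_n(z^n),z^n)\le\mathrm{dist}(z^n,z)+\min_{j\le n}\mathrm{dist}(z,z_j)\to0,
\]
and consequently
\begin{equation}\label{eq:nearest}
\beta(\pi_n(z^n))\to\beta(z),\qquad\text{and}\qquad h(z^n)<R\ \text{ for large }n.
\end{equation}
Define
\[
\beta^{n,k}_t=\begin{cases}\beta(\pi_n(Z^{n,k}_t))&\text{if }h(Z^{n,k}_t)<R,\\ \alpha^{n,k}_t&\text{otherwise.}\end{cases}
\]
This is a control in $\cA_n(S)$, because $B_{\cdot\wedge t}$ is a progressive function of $(t,S)$; see Appendix \ref{ap:SDE}. The deviation is bounded, since $|\sigma\theta^{n,k}_t|\le2cR$ by \eqref{eq:growth}.

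Let $\Pi$ be any of its limits. Under $\Pi^n$ we have $\act=\beta(\pi_n(Z_U))$ a.s.\ on $\{h(Z_U)<R\}$. Skorokhod's representation theorem and \eqref{eq:nearest} then give
\begin{equation}\label{eq:onD}
\act=\beta(Z_U)\qquad\Pi\text{-a.s.\ on }\{Z_U\in D\}.
\end{equation}

\smallskip\noindent\textbf{Step 2.} We compare the laws of the states. Let $\rho^e$ and $v$ be as in Proposition \ref{pr:limit}. By \eqref{eq:onD} and \eqref{eq:growth}, the inequality
\[
|v-b^\beta|(t,y,e)\le2c\,h(t,y,e)\,1_{\{(t,y,e_{\cdot\wedge t})\notin D\}}
\]
holds almost everywhere for the measure \eqref{eq:disint}. Redefining $v=b^\beta$ on the exceptional set, we may assume that it holds everywhere. Apply Lemma \ref{le:FP} with $\rho=\rho^{\beta,e}$ and $\rho'=\rho^e$, and integrate over $e$. For every $t$, Jensen's inequality gives
\begin{equation}\label{eq:TV}
\begin{split}
\big\|\Pi\circ Z_t^{-1}-\cL(Z^\beta_t)\big\|_\TV&\le\int_\cE\|\rho^e_t-\rho^{\beta,e}_t\|_\TV\,M(de)\\
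&\le C\Big(\E\int_0^Th(Z^\beta_s)^2\,1_{\{Z^\beta_s\notin D\}}\,ds\Big)^{1/2}\le C\tau,
\end{split}
\end{equation}
where the last step uses H\"older's inequality, \eqref{eq:MFmoment} and \eqref{eq:lusin}.

\smallskip\noindent\textbf{Step 3.} We compare the rewards. By \eqref{eq:lusin} and \eqref{eq:TV}, $\Pi(Z_U\notin D)\le C\tau$. So \eqref{eq:onD} and H\"older's inequality give
\[
\E^\Pi\big|f(Z_U,\act)-f^\beta(Z_U)\big|\le2c\,\E^\Pi\big[H^p1_{\{Z_U\notin D\}}\big]\le C\tau^{1-p/r}.
\]
Let $F$ be either $f^\beta$ or $g$, and split it according to whether $h\le\ell:=\tau^{-1/r}$. Using \eqref{eq:TV} on the first part and the $r$-th moment bounds on the second, we get, for every $t$,
\[
\big|\E^\Pi F(Z_t)-\E F(Z^\beta_t)\big|\le C\ell^p\tau+C\ell^{p-r}\le C\tau^{1-p/r}.
\]
As $U$ is uniform and independent of $(\eta,Y)$, these bounds give $|V(\Pi)-J(\beta)|\le C\tau^{1-p/r}$. This is at most $\varepsilon$ when $\delta$ is small.
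\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Precompactness is in Lemma \ref{le:tight}. Given the limit point $M$, let $\Pi^n_*$ be the laws associated with the trivial deviation, and refine the subsequence so that $\Pi^n_*\to\Pi_*$. Take $\alpha^*$ from Proposition \ref{pr:consistent}, and let $X^*=X^{\alpha^*}$. Conditions (1) and (2) of Definition \ref{def:MFE} hold by construction. Condition (3) follows from $\cL(X^*_t\,|\,\eta)=\mu_t$ by the tower property.

To prove (4), let $\beta$ be semi-Markov and $\varepsilon>0$, and take the deviation of Proposition \ref{pr:deviate}. Averaging the Nash inequalities over the players and using \eqref{eq:basic}, we have
\[
V(\Pi^n)\le V(\Pi^n_*)+\epsilon_n.
\]
By Lemma \ref{le:tight}, $\Pi^n$ converges to some $\Pi$ along a further subsequence. Propositions \ref{pr:deviate}, \ref{pr:limit}(i) and \ref{pr:consistent} now give, in this order,
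\[
J(\beta)-\varepsilon\le V(\Pi)\le V(\Pi_*)\le J(\alpha^*).
\]
Since $\varepsilon$ and $\beta$ were arbitrary, $\alpha^*$ is optimal.
\end{proof}

\begin{remark}
Step 1 of the proof of Proposition \ref{pr:deviate} never extends $\beta|_D$ to a continuous $A$-valued function on $\cZ$. This is convenient when $A$ is only a compact metric space. For example, if $A$ is totally disconnected, then every continuous control is constant.
\end{remark}

\appendix

\section{SDEs with random coefficients}\label{ap:SDE}

\subsection{The $n$-player system}
Since $B$ is adapted to the filtration of $S$, for each rational $q$ there is a Borel map $\phi_q$ with $B_{\cdot\wedge q}=\phi_q(S_{\cdot\wedge q})$ a.s. Let $\phi(t,s)$ be the limit in $\cC$ of $\phi_q(s_{\cdot\wedge q})$ along $q=2^{-j}\lfloor2^jt\rfloor$ as $j\to\infty$, or zero if there is no limit. Then $\phi$ is progressive, and almost surely $B_{\cdot\wedge t}=\phi(t,S)$ for all $t$.

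Freeze $S=s$ in \eqref{eq:game}, and subtract $\gamma B$ from each state. The result is an SDE in $\R^{nd}$ with a constant invertible diffusion matrix and a progressive drift of linear growth. By Girsanov's theorem, such an equation has a weak solution, unique in law; see \cite[Corollary 3.5.16 and Section 5.3.B]{KaratzasShreve} and \cite[Theorem 7.7]{LiptserShiryaev}. The Girsanov formula shows that this law is Borel and non-anticipative in $s$, and mixing over $s$ produces a solution of \eqref{eq:game}.

Conversely, suppose that under some probability measure \eqref{eq:game} and \eqref{eq:G} hold and $(\bm X^n_0,S,B)$ has the prescribed law. Then, conditionally on $S=s$, the states solve the frozen equation with initial law $\cL(\bm X^n_0)$. This determines the law of $(\bm X^n,S)$, which is the uniqueness used in Section \ref{se:proof}.

\subsection{The mean field equation}
We use two classical theorems. By Veretennikov's theorem \cite{Veretennikov}, the equation $dY_t=v(t,Y_t)\,dt+\sigma\,dW_t$ has a pathwise unique strong solution when $v$ is bounded and Borel. By localization, the same holds when $v$ has linear growth. By Kallenberg's version of the Yamada--Watanabe theorem \cite[Theorem 21.14]{Kallenberg}, an SDE with progressive coefficients that has weak existence and pathwise uniqueness from each deterministic starting point has a strong solution for every initial law, and every solution is a.s.\ equal to one fixed Borel function of its initial value and its driving noise.

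\begin{lemma}\label{le:strong}
Let $\eta=(\mu,B)$ be a random element of $\cE$, let $\xi\sim\lambda$, and let $W$ be a Brownian motion, all independent. For each semi-Markov control $\alpha$, in the notation of Section \ref{se:proof}, the equation
\[
dY_t=b^\alpha(t,Y_t,\eta)\,dt+\sigma\,dW_t,\qquad Y_0=\xi,
\]
has a unique solution $Y^\alpha$ adapted to the completed filtration of $(\xi,W,\eta)$.
\end{lemma}

\begin{proof}
For fixed $e\in\cE$, the drift $b^\alpha(\cdot,\cdot,e)$ is Borel with linear growth, so the first theorem applies. Identify $\cE$ with $\R$ by a Borel isomorphism, and adjoin $e$ to the state as a coordinate that stays constant. The second theorem then gives a unique solution $Y$ adapted to the completion of $\sigma(\eta,\xi,W_{\cdot\wedge t})$, $t\le T$.

Fix $t$, and let $Y'$ be the solution with $\eta_{\cdot\wedge t}$ in place of $\eta$. Since $b^\alpha$ is semi-Markov, $Y$ and $Y'$ solve the same equation on $[0,t]$, and so they coincide there. Hence $Y_t$ is measurable for the completion of $\sigma(\eta_{\cdot\wedge t},\xi,W_{\cdot\wedge t})$.
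\end{proof}

\end{document}
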